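\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tan}{Tan}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[A converse for harmonic measure in higher codimension]{A free boundary theorem for harmonic measure in higher codimension, for almost every exponent}
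\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be an Ahlfors regular measure of dimension $d<n-1$ with support $\Gamma\subset\R^n$. Let $\omega_{\beta,\gamma}$ be the harmonic measure of the operator $-\dv D_\beta^{d+1+\gamma-n}\nabla$ of David, Feneuil and Mayboroda. It is known that $\omega_{\beta,\gamma}\in A_\infty(\sigma)$ when $\Gamma$ is uniformly rectifiable, and that the converse fails at the ``magic'' exponent $\beta=n-d-2$.

We prove converse statements for almost every exponent. For almost every $(\beta,\gamma)$, the measure $\omega_{\beta,\gamma}$ is singular on the set of points where $\sigma$ has no flat tangent, and hence on all of $\Gamma$ if $d$ is not an integer. If the $A_\infty$ property holds for a set of exponents of positive measure, then $d$ is an integer and every ball contains a comparable ball in which $\Gamma$ is nearly flat. If $\Gamma$ also satisfies the weak geometric lemma, it is uniformly rectifiable. The proof continues the Green function analytically in the exponents, and reaches a contradiction as $\gamma\to-\infty$.
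\end{abstract}

\maketitle

\noindent{\bf Key words.} Harmonic measure in higher codimension, degenerate elliptic operators, free boundary problems, uniform rectifiability, tangent measures.

\tableofcontents

\section{Introduction}

On boundaries of dimension $n-1$ in $\R^n$, harmonic measure detects rectifiability. Absolute continuity with respect to Hausdorff measure implies rectifiability \cite{AHM}. In a uniform domain with an Ahlfors regular boundary, the $A_\infty$ property is equivalent to uniform rectifiability \cite{HM,HMU}. On Ahlfors regular boundaries of dimension larger than $n-1$, harmonic measure is singular \cite{Az}.

Sets of dimension at most $n-2$ are invisible to the Laplacian, and David, Feneuil and Mayboroda \cite{DFM1,DFM2} built a degenerate elliptic theory to treat them. Let $\sigma$ be an Ahlfors regular measure of dimension $d\in(0,n-1)$, with support $\Gamma$. On $\Omega=\R^n\setminus\Gamma$ set
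\begin{equation}\label{defD}
R_\beta(X)=\int_\Gamma|X-y|^{-d-\beta}\,d\sigma(y),\qquad D_\beta=R_\beta^{-1/\beta},
\end{equation}
\begin{equation}\label{defL}
L_{\beta,\gamma}=-\dv D_\beta^{\,d+1+\gamma-n}\nabla .
\end{equation}
The function $D_\beta$ is a smooth version of the distance to $\Gamma$. For $(\beta,\gamma)$ in
\[
\cU=(0,\infty)\times(-1,1),
\]
the operator $L_{\beta,\gamma}$ has a harmonic measure $\omega_{\beta,\gamma}$ on $\Gamma$. The direct half of the classical theory holds for it.

\begin{theorem}[\cite{DM1} for $\gamma=0$, \cite{F} in general]\label{Tdirect}
If $\Gamma$ is uniformly rectifiable, then $\omega_{\beta,\gamma}\in A_\infty(\sigma)$ for all $(\beta,\gamma)\in\cU$.
\end{theorem}

The converse is singled out in \cite{DFM3} as the main remaining goal, and it cannot hold for all exponents. When $\beta=n-d-2$, the Green function with pole at infinity is a power of $D_\beta$, and $\omega_{\beta,\gamma}$ is locally comparable to $\sigma$ whatever the set \cite{DEM}. This ``magic'' value was expected in \cite{DFM3} to be the only exception. However, exceptional exponents may also depend on the set. For $n-2<d<n-1$ the choice $\gamma=n-d-1$ gives the Laplacian, and there are compact Ahlfors regular sets whose harmonic measure is comparable to Hausdorff measure \cite{DJJ}. In the plane they exist for every $d\in(0,1)$ \cite{CJT}.

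The converse results available for $d\le n-2$ assume more than absolute continuity. David and Mayboroda \cite{DM2} assume that the Green function is close to the distance to a plane in most balls. Feneuil and Li \cite{FL} assume a Carleson estimate on $\nabla|\nabla G|$, for which the direct implication rests on \cite{DFM3}. We know of no published result that draws a geometric conclusion from $\omega_{\beta,\gamma}$ alone when $d\le n-2$, not even that $d$ is an integer.

The purpose of this paper is to prove such conclusions, by showing that the exceptional exponents of a given set are rare. A special role is played by the half-line
\begin{equation}\label{defLambda}
\Lambda=\{(\beta,\gamma):\ \beta=n-d-1-\gamma,\ \beta>0,\ \gamma<1\},
\end{equation}
on which the weight in \eqref{defL} is the Riesz potential $\int|X-y|^{1+\gamma-n}d\sigma(y)$. We call a subset of $\cU$ {\bf large} if it has positive outer Lebesgue measure, or if it contains infinitely many points of a compact subset of $\Lambda\cap\cU$.

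In the next statement, $b_2(y,t)$ is the normalized bilateral distance from $\Gamma$ to a $d$-plane in $B(y,t)$. The weak geometric lemma says that $\Gamma$ lies close to a $d$-plane in most balls. It allows holes, and is strictly weaker than uniform rectifiability \cite{DS}. Precise definitions are in Section~\ref{S2}.

\begin{theorem}\label{TA}
Let $\sigma$ be Ahlfors regular of dimension $d\in(0,n-1)$. Suppose that $\omega_{\beta,\gamma}\in A_\infty(\sigma)$ for all $(\beta,\gamma)$ in a large set. Then:
\begin{enumerate}[(i)]
\item $d$ is an integer;
\item for every $\ve>0$ there is $c>0$ such that, for all $x\in\Gamma$ and $r>0$, we have $b_2(y,t)\le\ve$ for some $y\in\Gamma\cap B(x,r)$ and $t\in[cr,r]$;
\item if $\Gamma$ satisfies the weak geometric lemma, then $\Gamma$ is uniformly rectifiable.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{Tdirect}, this gives a characterization: $\Gamma$ is uniformly rectifiable if and only if it satisfies the weak geometric lemma and $\omega_{\beta,\gamma}\in A_\infty(\sigma)$ for a large set of exponents. The second theorem needs no quantitative assumption on harmonic measure.

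\begin{theorem}\label{TB}
Let $\sigma$ be Ahlfors regular of dimension $d\in(0,n-1)$. Let $E$ be the set of points of $\Gamma$ at which no tangent measure of $\sigma$ is flat; thus $E=\Gamma$ if $d$ is not an integer. Then the restriction of $\omega_{\beta,\gamma}$ to $E$ is singular with respect to $\sigma$ for almost every $(\beta,\gamma)\in\cU$, and for all but countably many $(\beta,\gamma)\in\Lambda\cap\cU$.
\end{theorem}

Finally, finitely many operators suffice for (i) and (iii).

\begin{theorem}\label{TC}
Let $\cK\subset\Lambda\cap\cU$ be compact. There is an integer $N$, depending only on $n$, $d$, $\cK$ and the Ahlfors regularity constant, such that (i) and (iii) of Theorem~\ref{TA} hold whenever $\omega_{\beta,\gamma}\in A_\infty(\sigma)$ for $N$ distinct points of $\cK$.
\end{theorem}

\noindent{\em Remarks:}
\begin{itemize}
\item These theorems fall short of the full converse of Theorem~\ref{Tdirect} in two ways. They say nothing about one prescribed pair $(\beta,\gamma)$. And without the weak geometric lemma they give flat balls and flat tangents, but not rectifiability.
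\item The $A_\infty$ constants may depend on $(\beta,\gamma)$ in any way. The measure $\sigma$ is fixed, and only the operators \eqref{defL} are used.
\item A constant Poisson kernel does not force $\Gamma$ itself to be flat. On a helix in $\R^3$, the harmonic measure with pole at infinity is a multiple of arc length for all exponents, by symmetry. This is why our rigidity theorem concerns blow-ups.
\end{itemize}

Here is the idea of the proof. Blowing up, we obtain a measure whose Poisson kernel with pole at infinity is exactly constant, for many exponents. This is a real analytic condition on $(\beta,\gamma)$. It therefore propagates along $\Lambda$, past $\gamma=-1$, where the weight stops being locally integrable, and on to $\gamma\to-\infty$. In that limit the associated diffusion runs almost straight to a nearest point of $\Gamma$. It can then be kept away from the interior of the convex hull of $\Gamma$ at every scale, and this is incompatible with a bounded Poisson kernel. The last step is carried out with an explicit subsolution, and no probability is used.

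Several ingredients come from earlier work. The compactness scheme with Carleson sets follows \cite{DS,DM2}, and the entropy bound for $A_\infty$ weights goes back to \cite{FKP}. Conjugating by the Green function to reach a weighted Harnack inequality is the method of \cite{GSC}. Analytic dependence on the operator is familiar for random walks \cite{Le}. Lowering the dimension of a tangent measure at an extreme point is classical for singular integrals \cite{Vi}. The divergence-free field in Lemma~\ref{Lapriori} is the one used in \cite{F,DFM3}.

Section~\ref{S2} collects definitions and known facts, and states the rigidity theorem. Section~\ref{S3} proves it, and Section~\ref{S4} deduces the three theorems above. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ when $a\lesssim b\lesssim a$. Integrals with no measure indicated are taken with respect to Lebesgue measure.

\section{Definitions and earlier results}\label{S2}

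Fix $n\ge2$, $0<d<n-1$ and $C_\sigma\ge1$. A Radon measure $\sigma$ with nonempty support $\Gamma$ is {\bf Ahlfors regular} if
\begin{equation}\label{AR}
C_\sigma^{-1}r^d\le\sigma(B(x,r))\le C_\sigma r^d\qquad\text{for }x\in\Gamma,\ r>0.
\end{equation}
Put $\delta=\dist(\cdot,\Gamma)$. A covering argument gives, for $a>d-n$ and $0<\ve\le1$,
\begin{equation}\label{layer}
\int_{B(x,r)\cap\{\delta<\ve r\}}\delta^a\lesssim\ve^{a+n-d}r^{a+n}.
\end{equation}
We denote by $\zeta_\ve$ a smooth function with values in $[0,1]$, equal to $0$ where $\delta<\ve$ and to $1$ where $\delta>C\ve$, such that $\ve|\nabla\zeta_\ve|+\ve^2|\nabla^2\zeta_\ve|\lesssim1$.

The domain $\Omega$ is uniform \cite[Lemmas 2.1 and 11.6]{DFM1}. In particular each ball $B=B(x,r)$ centered on $\Gamma$ contains a corkscrew point $A_{x,r}$, with $\delta(A_{x,r})\approx r$. If $Q_B\subset CB$ is a Whitney cube of size $\approx r$, then every Whitney cube $Q$ meeting $B$ is joined to $Q_B$ by a chain of adjacent Whitney cubes $Q'\subset C'B$, each satisfying $Q\subset C'Q'$. Moreover, if $|\nabla\eta|\le\lambda/\delta$ in $\Omega$, then
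\begin{equation}\label{qh}
|\eta(X)-\eta(Y)|\lesssim\lambda\log\Big(2+\frac{|X-Y|}{\min(\delta(X),\delta(Y))}\Big).
\end{equation}
We also use dyadic cubes on $\Gamma$ \cite{DS}. These are nested partitions $\cD_j$ of $\Gamma$ such that each $Q\in\cD_j$ has diameter at most $2^{-j}$ and contains $\Gamma\cap B(x_Q,r_Q)$, where $x_Q\in\Gamma$, $r_Q=a_02^{-j}$ and $a_0\approx1$.

Let $\cM$ be the set of measures that satisfy \eqref{AR} and whose support contains $0$. It is compact and metrizable for weak convergence, and the supports of a convergent sequence converge locally in Hausdorff distance. For $x\in\Gamma$ and a measure $\mu$, set $\mu_{x,r}(F)=r^{-d}\mu(x+rF)$. Let $\cT(\sigma)\subset\cM$ be the closure of the set of all $\sigma_{x,r}$, and let $\Tan(x)$ be the set of limits of $\sigma_{x,r}$ along sequences $r\to0$. If $\nu\in\cT(\sigma)$, then $\cT(\nu)\subset\cT(\sigma)$. By a theorem of Preiss \cite[Theorem 14.16]{Ma}, for $\sigma$-almost every $x$,
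\begin{equation}\label{Preiss}
\cT(\nu)\subset\Tan(x)\qquad\text{for all }\nu\in\Tan(x).
\end{equation}
A measure is {\bf flat} if $d$ is an integer and it is a multiple of Lebesgue measure on a $d$-plane.

A set $\cB\subset\Gamma\times(0,\infty)$ is a {\bf Carleson set} if its intersection with each box $B(x,r)\times(0,r)$ has $d\sigma\,dt/t$-measure at most $Cr^d$. For integer $d$, with infima taken over $d$-planes $P$, set
\[
b_1(x,r)=\frac1r\inf_P\sup_{\Gamma\cap B(x,r)}\dist(\cdot,P),
\]
\[
b_2(x,r)=\frac1r\inf_P\Big(\sup_{\Gamma\cap B(x,r)}\dist(\cdot,P)+\sup_{P\cap B(x,r)}\dist(\cdot,\Gamma)\Big).
\]
The {\bf weak geometric lemma} holds if $\{b_1>\ve\}$ is a Carleson set for every $\ve>0$. Uniformly rectifiable sets satisfy it. We use uniform rectifiability only through the following criterion.

\begin{theorem}[{\cite[Theorem I.2.4 and Remark II.2.5]{DS}}]\label{BWGL}
There is $\ve_0=\ve_0(n,d,C_\sigma)>0$ such that $\Gamma$ is uniformly rectifiable whenever $\{b_2>\ve_0\}$ is a Carleson set.
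\end{theorem}

We turn to the operators. We allow every $p=(\beta,\gamma)$ with $\beta>0$ and $\gamma<1$, and write
\[
s=1-\gamma>0,\qquad D=D_\beta,\qquad w=D^{d+2-s-n},\qquad \cL u=\frac1w\dv(w\nabla u).
\]
We have $D\approx\delta$ and $|\nabla\log w|\lesssim1/\delta$. Hence positive solutions of $\cL u=0$ satisfy Harnack's inequality in Whitney cubes, and $|\nabla u|\lesssim u/\delta$. All these constants are locally uniform in $p$.

For $p\in\cU$, the harmonic measures $\omega^X=\omega_p^X$ and the Green function $g$ are constructed in \cite[Sections 12, 14 and 15]{DFM2}. The Green representation formula gives
\begin{equation}\label{Riesz}
\int\vp\,d\omega^X=-\int w\,\nabla g(\cdot,X)\cdot\nabla\vp\qquad\text{for }\vp\in C_c^\infty(\R^n\setminus\{X\}).
\end{equation}
By \cite[Lemmas 15.28 and 15.43]{DFM2},
\begin{equation}\label{CFMS}
g(Y,X)\approx\delta(Y)^{s-d}\,\omega^X(B(Y,2\delta(Y)))\qquad\text{if }|X-Y|\ge C\delta(Y).
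\end{equation}
We say that $\omega_p\in A_\infty(\sigma)$ if there are $C,\theta>0$ such that, for $B=B(x,r)$ centered on $\Gamma$, $X=A_{x,r}$ and Borel sets $F\subset B$,
\[
\frac{\omega^X(F)}{\omega^X(B)}\le C\Big(\frac{\sigma(F)}{\sigma(B)}\Big)^\theta
\quad\text{and}\quad
\frac{\sigma(F)}{\sigma(B)}\le C\Big(\frac{\omega^X(F)}{\omega^X(B)}\Big)^\theta .
\]
This is a standard equivalent form of the definition in \cite{DFM3}. Write $k=d\omega^X/d\sigma$, and let $k_F$ be the $\sigma$-average of $k$ over $F$. The second inequality, applied to the sets $\{k<\lambda k_B\}$, gives
\begin{equation}\label{entropy}
\int_B\log(k_B/k)\,d\sigma\le C\sigma(B).
\end{equation}

The next definition says that the Poisson kernel with pole at infinity is constant. It makes sense for all $\gamma<1$.

\begin{definition}\label{Dexact}
We say that $p$ is {\bf exact} for $\sigma$, and write $p\in Z(\sigma)$, if there are a solution $G$ of $\cL G=0$ in $\Omega$ and a constant $K$ such that $K^{-1}\delta^s\le G\le K\delta^s$ and
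\begin{equation}\label{flux}
-\int w\nabla G\cdot\nabla\vp=\int\vp\,d\sigma\qquad\text{for }\vp\in C_c^\infty(\R^n).
\end{equation}
\end{definition}

Here $w|\nabla G|\lesssim\delta^{d+1-n}$, which is locally integrable by \eqref{layer}. Scaling gives $Z(\sigma_{x,r})=Z(\sigma)$. Our general result is the following rigidity theorem.

\begin{theorem}\label{Trigid}
Let $\sigma\in\cM$, and suppose that $Z(\sigma)$ contains a large set. Then $d$ is an integer and $\cT(\sigma)$ contains a flat measure. If in addition $\Gamma$ is contained in a $d$-plane, then $\Gamma$ is that plane.
\end{theorem}

\section{Proof of Theorem \ref{Trigid}}\label{S3}

We begin with a computation for $p\in\Lambda$. There $w=R_\beta$ and $\beta-s=n-d-2$, so that
\[
\cL\log w=\frac{\Delta w}{w}=(d+\beta)\,s\,q,\qquad\text{where }q=\frac{R_{\beta+2}}{R_\beta}\approx\delta^{-2}.
\]
Also $|\nabla w|\le(d+\beta)R_{\beta+1}$ and $R_{\beta+1}^2\le R_\beta R_{\beta+2}$. Therefore
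\begin{equation}\label{diag}
\cL\log D=-\frac{(d+\beta)s}{\beta}\,q,\qquad|\nabla\log D|^2\le\Big(\frac{d+\beta}{\beta}\Big)^2q\qquad\text{for }p\in\Lambda .
\end{equation}

\begin{lemma}\label{Lapriori}
Let $\cK$ be a compact subset of $\cU$ or of $\Lambda$. If $p\in\cK\cap Z(\sigma)$, then $K$ in Definition~\ref{Dexact} can be taken to depend only on $n$, $d$, $C_\sigma$ and $\cK$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ be centered on $\Gamma$. By Harnack chains, it suffices to show that $G(A_{x,r})\approx r^s$. We start with the upper bound.

{\em The case $\cK\subset\cU$.} Here $w$ is an $A_2$ weight, and we may use the theory of \cite{FKS} in $B$, across $\Gamma$. A constant multiple of $\int(X-y)|X-y|^{-n}d\sigma(y)$ has divergence $\sigma$, and is $O(\delta^{d+1-n})$. By Cauchy--Schwarz and \eqref{layer},
\begin{equation}\label{trace}
\Big|\int\vp\,d\sigma\Big|\lesssim r^{(d+s)/2}\|\nabla\vp\|_{L^2(w)}\qquad\text{for }\vp\in C_c^\infty(B).
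\end{equation}
By mollification, this extends to continuous functions in $H^{1,2}(w)$ with compact support in $B$.

Extend $G$ by $0$ on $\Gamma$. It is continuous and lies in $H^{1,2}(B,w)$, and it is a subsolution by \eqref{flux}. Let $G_1\ge G$ be the solution in $B$ with $u=G_1-G\in H^{1,2}_0(B,w)$. Then $-\dv w\nabla u=\sigma$, so $\|\nabla u\|_{L^2(w)}\lesssim r^{(d+s)/2}$ by \eqref{trace}. Apply \eqref{trace} to $u$ times a cut-off function, and use Poincar\'e's inequality. We get $\int_{B/2}u\,d\sigma\lesssim r^{d+s}$. Since $u=G_1$ on $\Gamma$, we have $\inf_{B/2}G_1\lesssim r^s$. Harnack's inequality gives $G\le G_1\lesssim r^s$ on $B/2$.

{\em The case $\cK\subset\Lambda$.} Let $\tau=\min\{1,s\beta/(2d+2\beta)\}$. By \eqref{diag}, $\cL D^\tau\le-cD^{\tau-2}$. Also $\cL|X-x|^2\lesssim r/D$ in $B$. So for a large constant $C_1$, the function
\[
f_0=1-r^{-2}|X-x|^2-C_1(D/r)^\tau
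\]
satisfies $\cL f_0\ge r^{-2}$ in $B\cap\Omega$. Put $f=(f_0)_+^3$. Then $\cL f\ge0$, and $\cL f\gtrsim r^{-2}$ on a Whitney ball of radius $\approx r$.

Let $\tilde f=(1-r^{-2}|X-x|^2)_+^3$. Near $\Gamma$ we have $|f-\tilde f|+\delta|\nabla f|=O(\delta^\tau)$. We integrate by parts with the cut-offs $\zeta_\ve$. The errors are $O(\ve^\tau)$ by \eqref{layer}, and so
\[
\int Gw\,\cL f=-\int w\nabla G\cdot\nabla f=-\int w\nabla G\cdot\nabla\tilde f=\int\tilde f\,d\sigma\lesssim r^d .
\]
By Harnack chains the left-hand side is $\gtrsim G(A_{x,r})\,r^{d-s}$.

{\em The lower bound.} Apply \eqref{flux} to a bump function for $B$. This gives
\[
r^d\lesssim r^{-1}\int_{B}(G/\delta^s)\,\delta^{d+1-n}.
\]
By the upper bound and \eqref{layer}, the region $\{\delta<\ve r\}$ contributes at most $C\ve r^d$. Taking $\ve$ small, we find a point of $B$ where $\delta\ge\ve r$ and $G\gtrsim r^s$. Harnack chains finish the proof.
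\end{proof}

\begin{lemma}\label{Lcompact}
\begin{enumerate}[(a)]
\item The set $\{(\nu,p):p\in Z(\nu)\}$ is closed in $\cM\times\cU$ and in $\cM\times\Lambda$.
\item Let $p\in\cU$ and $\sigma_j\to\sigma$ in $\cM$. Let $\omega_j$ be the harmonic measure associated with $\sigma_j$ and $p$, with a pole $X_j$ such that $|X_j|\to\infty$. If $c_j\omega_j\to\sigma$ weakly for some $c_j>0$, then $p\in Z(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $(\sigma_j,p_j)\to(\sigma,p)$ with $p_j\in Z(\sigma_j)$, let $G_j$ be as in Definition~\ref{Dexact}, and put $\mu_j=\sigma_j$. For (b), put $G_j=c_jg_j(\cdot,X_j)$ and $\mu_j=c_j\omega_j$.

In both cases, on balls that exhaust $\R^n$, we have $\dv w_j\nabla G_j=\mu_j$ and
\[
G_j(Y)\approx\delta_j(Y)^{s_j-d}\mu_j(B(Y,2\delta_j(Y)))
\]
with uniform constants. This follows from Lemma~\ref{Lapriori} in case (a), and from \eqref{Riesz} and \eqref{CFMS} in case (b). The weights $w_j$ converge to $w$ locally smoothly in $\Omega$, and $\mu_j\to\sigma$. So a subsequence of $G_j$ converges in $C^1_{loc}(\Omega)$ to a solution $G\approx\delta^s$. By Fubini's theorem,
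\begin{align*}
\int_{B(0,R)\cap\{\delta_j<\ve\}}w_j|\nabla G_j|
&\lesssim\int_{B(0,R)\cap\{\delta_j<\ve\}}\frac{\mu_j(B(Y,2\delta_j(Y)))}{\delta_j(Y)^{n-1}}\,dY\\
&\lesssim\ve\,\mu_j(B(0,R+2)).
\end{align*}
We may therefore pass to the limit and obtain \eqref{flux}.
\end{proof}

The weight $w$ is not locally integrable when $\gamma\le-1$. Conjugation by $G$ replaces it with a good weight for all $\gamma<1$.

\begin{lemma}\label{Llinear}
Let $p\in Z(\sigma)$. Put $W=wG^2$ and $\cA v=W^{-1}\dv(W\nabla v)$, so that $\cL(Gv)=G\,\cA v$.
\begin{enumerate}[(a)]
\item If $v>0$ solves $\cA v=0$ in $\Omega$, and $v\delta^{s/4}$ is bounded on bounded sets, then $v$ is constant.
\item If $|F|\le\delta^{-2}$, there is $\phi\in C^1(\Omega)$ with $\cA\phi=F$ in $\Omega$ and $|\nabla\phi|\le C/\delta$. It is unique up to an additive constant, among solutions with $\delta\nabla\phi$ bounded.
\end{enumerate}
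The constant $C$ depends only on $n$, $d$, $C_\sigma$, $K$, and locally uniformly on $p$.
\end{lemma}

\begin{proof}
We have $W\approx\delta^{s+d+2-n}$. So $W$ is doubling, and for balls $B=B(x,r)$ centered on $\Gamma$,
\begin{equation}\label{Wmass}
\int_BW\approx r^{d+s+2},\qquad\int_BW\delta^{-2}\lesssim r^{d+s}.
\end{equation}
For $a>d-n$ and smooth $u$, with $\bar u$ the average of $u$ on $Q_B$,
\begin{equation}\label{chain}
\int_B|u-\bar u|\,\delta^a\lesssim\int_{CB}|\nabla u|\,\delta^{a+1}.
\end{equation}
Indeed, on a Whitney cube $Q$ the average of $|u-\bar u|$ is at most $C\sum\ell(Q')^{1-n}\int_{2Q'}|\nabla u|$, where the sum runs over the chain from $Q$ to $Q_B$ and $\ell$ denotes side length. Multiply by $\int_Q\delta^a$ and sum over $Q$. The cubes $Q$ whose chain contains a given $Q'$ lie in $CQ'$, and $\int_{CQ'}\delta^a\lesssim\ell(Q')^{a+n}$. This proves \eqref{chain}.

With $a=s+d+2-n$, \eqref{chain} is a weak Poincar\'e inequality for $W$. On balls far from $\Gamma$ such an inequality is trivial. Hence $W$ is a $2$-admissible weight; see \cite{HK} and \cite[Chapter 20]{HKM}. Solutions of $\dv W\nabla v=0$ in open subsets of $\R^n$ then satisfy Harnack's inequality and a H\"older estimate, with some exponent $\alpha>0$ \cite[Chapter 6]{HKM}. Combining the H\"older estimate with the Caccioppoli and Poincar\'e inequalities, we get for solutions in $B(x,r)$, $x\in\Gamma$, and $0<\theta<1$,
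\begin{equation}\label{decay}
\int_{B(x,\theta r)}W|\nabla v|^2\lesssim\theta^{d+s+2\alpha}\int_{B(x,r)}W|\nabla v|^2 .
\end{equation}

Suppose that $\cA v=0$ in $\Omega$ and that $W(|\nabla v|^2+v^2\delta^{-2})$ is locally integrable in $\R^n$. Then $\zeta_\ve v\to v$ in $H^{1,2}_{loc}(W)$, and the same holds for test functions by \eqref{Wmass}. So $v$ is a solution in all of $\R^n$.

In (a) we have $|\nabla v|\lesssim v/\delta$, so this applies, and $v$ is constant by Harnack's inequality. By \eqref{qh} it also applies when $\cA v=0$ and $\delta\nabla v$ is bounded. Then $\int_{B(x,r)}W|\nabla v|^2\lesssim r^{d+s}$, and letting $r\to\infty$ in \eqref{decay}, with $\theta r$ fixed, shows that $\nabla v=0$. This is the uniqueness in (b).

For the existence, use \eqref{chain} with $a=s+d-n$ and with $Q_B$ disjoint from $B$. For $\vp\in C_c^\infty(B)$ we get
\[
\Big|\int WF\vp\Big|\lesssim\int_BW\delta^{-1}|\nabla\vp|\lesssim r^{(d+s)/2}\|\nabla\vp\|_{L^2(W)}.
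\]
So $\cA u=F$ has a solution in $H^{1,2}_0(B,W)$, of energy $\lesssim r^{d+s}$. Let $\phi_R$ be this solution for $B=B(x_0,R)$, with $x_0\in\Gamma$ fixed. For $x\in\Gamma\cap B(x_0,R/2)$ and $r\le R/2$, put $e(r)=\int_{B(x,r)}W|\nabla\phi_R|^2$. In $B(x,r)$, the function $\phi_R$ is the sum of such a function $u$ and a solution of the homogeneous equation. By \eqref{decay},
\[
e(\theta r)\le C\theta^{d+s+2\alpha}e(r)+Cr^{d+s}.
\]
Fix $\theta$ small and iterate, starting from $e(R/2)\lesssim R^{d+s}$. We obtain $e(r)\lesssim r^{d+s}$. Interior estimates in Whitney balls now give $|\nabla\phi_R|\lesssim1/\delta$ in $B(x_0,R/20)$, with local H\"older bounds on $\nabla\phi_R$. Subtract constants and let $R\to\infty$ along a subsequence.
\end{proof}

For $X\in\Omega$, a {\bf bump for $X$} is a smooth function $0\le\vp\le1$ that equals $1$ on $B(X,2\delta(X))$, is supported in $B(X,8\delta(X))$, and satisfies $|\nabla\vp|\le1/\delta(X)$. We write $\sigma(\vp)=\int\vp\,d\sigma$.

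\begin{proposition}\label{Panalytic}
Let $p_0\in Z(\sigma)$. There are $\rho>0$ and holomorphic functions $\Phi_\vp$, $\vp\in C_c^\infty(\R^n)$, on the ball $\{|p-p_0|<\rho\}\subset\mathbb C^2$, with the following property. A real $p$ in this ball is exact if and only if $\Phi_\vp(p)=0$ for all $\vp$. The radius $\rho$ depends only on $n$, $d$, $C_\sigma$, $K$, and locally uniformly on $p_0$.
\end{proposition}

\begin{proof}
Let $w_0$, $G_0$ and $\cA$ be associated with $p_0$. We decrease $\rho$ whenever needed.

\smallskip\noindent{\bf Step 1: A holomorphic family of solutions.}
Let $\mathcal X$ be the Banach space of continuous fields $\xi:\Omega\to\mathbb C^n$ with $\|\xi\|=\sup\delta|\xi|<\infty$. We have
\[
\nabla\log w_p=\frac{n-d-1-\gamma}{\beta}\,\frac{\nabla R_\beta}{R_\beta}.
\]
The functions $\delta^\beta R_\beta$ and $\delta^{\beta+1}\nabla R_\beta$ are holomorphic in $\beta$ near $\beta_0$, with bounds uniform in $X$. The first is $\approx1$ at $\beta_0$, so its real part is $\approx1$ nearby. Hence $a_p=\nabla\log(w_p/w_0)$ is a holomorphic function of $p$ with values in $\mathcal X$, and $\|a_p\|\lesssim|p-p_0|$.

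The function $G_0e^\phi$ solves $\cL_p(G_0e^\phi)=0$ if and only if
\[
\cA\phi+\nabla\phi\cdot\nabla\phi+a_p\cdot\nabla\phi+a_p\cdot\nabla\log G_0=0 .
\]
Let $T:F\mapsto\nabla\phi$ be the linear map given by Lemma~\ref{Llinear}(b), extended to complex functions. For $\rho$ small, the map
\[
\xi\longmapsto-T\big(\xi\cdot\xi+a_p\cdot\xi+a_p\cdot\nabla\log G_0\big)
\]
is a contraction of a small ball of $\mathcal X$. Its fixed point $\xi_p$ is a gradient. It is holomorphic in $p$, is real for real $p$, and satisfies $\|\xi_p\|\lesssim|p-p_0|$.

Fix $X_0\in\Omega$, and let $\eta_p$ be the primitive of $\xi_p+a_p$ that vanishes at $X_0$. Set
\[
J_p=e^{\eta_p}w_0(\nabla G_0+G_0\xi_p),\qquad\mu_p(\vp)=-\int J_p\cdot\nabla\vp .
\]
For real $p$, the function $G_p=e^{\eta_p}w_0G_0/w_p$ is a positive solution of $\cL_pG_p=0$. It satisfies
\begin{equation}\label{Gp}
w_p\nabla G_p=J_p\qquad\text{and}\qquad G_p\approx e^{\eta_p}\delta^s .
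\end{equation}

\smallskip\noindent{\bf Step 2: The flux.}
By \eqref{qh}, on each bounded set,
\begin{equation}\label{Jbound}
|e^{\eta_p}|\lesssim\delta^{-C|p-p_0|}\qquad\text{and}\qquad|J_p|\lesssim\delta^{d+\frac12-n}.
\end{equation}
So $\mu_p(\vp)$ is well defined, bounded and holomorphic in $p$. If $Y\in B(X,8\delta(X))$, then \eqref{qh} also gives
\[
\big|e^{-\eta_p(X)}J_p(Y)-w_0\nabla G_0(Y)\big|\lesssim|p-p_0|\Big(\frac{\delta(X)}{\delta(Y)}\Big)^{1/2}\delta(Y)^{d+1-n}.
\]
Let $\vp$ be a bump for $X$. By \eqref{layer}, and by \eqref{flux} for $p_0$,
\begin{equation}\label{bump}
\big|e^{-\eta_p(X)}\mu_p(\vp)-\sigma(\vp)\big|\le C|p-p_0|\,\delta(X)^d\le\tfrac12\sigma(\vp).
\end{equation}

\smallskip\noindent{\bf Step 3: The criterion.}
Fix a bump $\vp_0$ for $X_0$, and define
\[
\Phi_\vp(p)=\mu_p(\vp)\,\sigma(\vp_0)-\mu_p(\vp_0)\,\sigma(\vp).
\]
Let $p$ be real. If all the $\Phi_\vp(p)$ vanish, then $\mu_p=c\sigma$ for some constant $c$. By \eqref{bump}, $c>0$ and $e^{\eta_p}\approx c$ throughout $\Omega$. By \eqref{Gp}, the function $G_p/c$ shows that $p$ is exact.

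Conversely, suppose that $p$ is exact, with associated function $G$. Then $G_p/G\approx e^{\eta_p}$. By \eqref{Jbound}, Lemma~\ref{Llinear}(a) applies at $p$ to this ratio, which is therefore constant. So $\mu_p$ is a multiple of $\sigma$, and all the $\Phi_\vp(p)$ vanish.
\end{proof}

\begin{proposition}\label{Pcont}
If $Z(\sigma)$ contains a large set, then $\Lambda\subset Z(\sigma)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lcompact}(a), $Z(\sigma)\cap\cU$ is closed in $\cU$. Suppose that it has positive measure. At one of its density points, the functions $\Phi_\vp$ vanish on a set of positive measure, hence identically. So its interior is nonempty. If $p_0\in\cU$ is a limit of interior points, then $p_0$ is exact, and the functions $\Phi_\vp$ built at $p_0$ vanish on an open set. Thus $p_0$ is an interior point too. Since $\cU$ is connected, $\cU\subset Z(\sigma)$.

In either case of the definition of a large set, $Z(\sigma)\cap\Lambda$ therefore has an accumulation point in $\Lambda$. It is also closed in $\Lambda$. The same argument in one variable gives $\Lambda\subset Z(\sigma)$.
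\end{proof}

We now come to the geometry. Let $P$ be a linear subspace that contains $\Gamma$; we allow $P=\R^n$. We say that $\Gamma$ is {\bf thick in $P$} if there is $c_0\in(0,1)$ with the following property. For all $x\in\Gamma$ and $r>0$, there is $y\in\Gamma\cap B(x,r)$ such that
\begin{equation}\label{thick}
\sup_{y'\in\Gamma\cap B(x,2r)}(y'-y)\cdot v>c_0r\qquad\text{for every unit vector }v\in P .
\end{equation}

\begin{lemma}\label{Lthick}
If $\Gamma\subset P$ is not thick in $P$, then some measure in $\cT(\sigma)$ is supported in a proper subspace of $P$.
\end{lemma}

\begin{proof}
Rescale balls for which \eqref{thick} fails with $c_0=1/j$, and pass to a limit $\nu\in\cT(\sigma)$, with support $\Gamma'\subset P$. For every $y\in\Gamma'\cap B(0,1)$ there is a unit vector $v\in P$ such that $(y'-y)\cdot v\le0$ for all $y'\in\Gamma'\cap B(0,2)$.

Given $\ve>0$, cover the unit sphere of $P$ by finitely many closed balls $\overline B(v_i,\ve)$ with $v_i$ on the sphere. The set of points $y$ that admit such a vector $v$ in $\overline B(v_i,\ve)$ is relatively closed. By Baire's theorem, one of these sets contains $\Gamma'\cap B(y,t)$ for some $y\in\Gamma'$ and $t>0$. Using the inequality at both $y$ and $y'$, we get
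\[
|(y'-y)\cdot v_i|\le\ve|y'-y|\qquad\text{for }y'\in\Gamma'\cap B(y,t).
\]
A limit of $\nu_{y,\ve t}$ as $\ve\to0$ is supported in a proper subspace of $P$.
\end{proof}

\begin{proposition}\label{Plarge}
Suppose that $\Gamma$ is thick in $P$ and $\Gamma\ne P$. If $p\in\Lambda$ and $\beta\ge\beta_0(n,d,C_\sigma,c_0)$, then $\cL G=0$ has no solution in $\Omega$ with $0<G\lesssim\delta^s$. In particular $p\notin Z(\sigma)$.
\end{proposition}

\begin{proof}
We construct a nontrivial subsolution that is integrable against $\delta^{d-n}$. In Steps 1--4 the constants do not depend on $\beta$, and $o(1)$ denotes a quantity that tends to $0$ as $\beta\to\infty$, uniformly in $\Omega$.

\smallskip\noindent{\bf Step 1: The operator for large $\beta$.}
For $\beta\ge1$ and $0<\ve<1$ we have
\[
c\,\ve^d(1+\ve)^{-d-\beta}\le\delta^\beta R_\beta\le\delta R_1\le C.
\]
Hence $D/\delta=1+o(1)$. Clearly $q\le\delta^{-2}$. Since $R_\beta$ is log-convex in $\beta$, we also have $q\ge(R_\beta/R_1)^{2/(\beta-1)}$. So $D^2q=1+o(1)$. Recall that $\nabla\log w=-\beta\nabla D/D$. Then \eqref{diag} gives
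\begin{equation}\label{asym}
|\nabla D|\le1+o(1),\qquad D^2\cL\log D=-\beta(1+o(1)),\qquad D\,\cL D=-\beta(1+o(1)).
\end{equation}
We assume from now on that $D/\delta$, $\delta/D$ and $|\nabla D|$ are at most $1.1$.

Let $X^\perp$ be the component of $X$ orthogonal to $P$, and set $t=|X^\perp|^2/D^2$. As $\Gamma\subset P$, we have $|X^\perp|\le\delta$ and $X^\perp\cdot\nabla\log w=-(d+\beta)q|X^\perp|^2$. With \eqref{diag} this yields
\[
D^2\cL t=2\dim P^\perp-2(d+\beta)\Big(1-\frac s\beta\Big)D^2q\,t+4t|\nabla D|^2-8\,\frac{X^\perp\cdot\nabla D}{D}.
\]
The terms of order $\beta$ cancel, because $\beta-s=n-d-2$. Therefore
\begin{equation}\label{tbound}
D^2|\cL t|+D|\nabla t|\le C,\qquad\text{and}\qquad D|\nabla t|\ge0.3\ \text{ if }\tfrac18\le t\le\tfrac14 .
\end{equation}
The last bound follows from $D|\nabla t|\ge2\sqrt t\,(1-\sqrt t\,|\nabla D|)$. Put $\chi=(1-4t)_+$. Its support in $\Omega$ lies in the open set $S=\{|X^\perp|<0.6\,\delta\}$.

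\smallskip\noindent{\bf Step 2: A barrier around a point of each cube.}
For a dyadic cube $Q$, let $y_Q\in Q$ be given by \eqref{thick} for the ball $B(x_Q,r_Q)$. We claim that
\begin{equation}\label{gap}
|X-y_Q|\ge\delta(X)+\frac{c_0r_Q}{3}\qquad\text{if }X\in S\text{ and }\delta(X)\ge\frac{15r_Q}{c_0}.
\end{equation}
Write $y=y_Q$ and $r=r_Q$. The projection of $X-y$ on $P$ has length at least $0.8\,\delta$. Let $v$ be its direction, and choose $y'$ as in \eqref{thick}. Then $|y'-y|\le3r$ and
\[
\delta^2\le|X-y'|^2\le|X-y|^2-1.6\,c_0r\delta+9r^2\le|X-y|^2-c_0r\delta ,
\]
which gives \eqref{gap}.

Set $K_0=40/c_0$ and $\ve=c_0/(100K_0)$. Take $\beta$ so large that $\delta\le(1+\ve)D\le(1+2\ve)\delta$, and define
\[
h_Q=|X-y_Q|-(1+\ve)D .
\]
Since $|X-y_Q|$ is convex, \eqref{asym} gives
\[
D\,\cL h_Q\ge-\beta(1+o(1))+(1+\ve)\beta(1+o(1))\ge0
\]
for $\beta$ large. We also have
\begin{equation}\label{hlower}
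h_Q\ge c_0r_Q/4\qquad\text{if }D\le K_0r_Q\ \text{ and }\ |X-y_Q|\ge\delta+c_0r_Q/3 .
\end{equation}

Let $\Theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,c_0/8]$ and to $0$ on $[c_0/4,\infty)$. On $S$ define
\[
\theta_Q=\Theta(h_Q/r_Q)\ \text{ where }D<K_0r_Q,\qquad\theta_Q=0\ \text{ elsewhere}.
\]
By \eqref{gap} and \eqref{hlower}, $\theta_Q$ vanishes where $K_0r_Q/2\le D\le K_0r_Q$. So it is smooth in $S$. Since $\Theta'\le0$ and $\cL h_Q\ge0$,
\begin{equation}\label{thetaQ}
|\nabla\theta_Q|\le C/r_Q,\qquad\cL\theta_Q\le C/r_Q^2 .
\end{equation}
If $\theta_Q(X)\ne0$, then $r_Q>D(X)/K_0$ and $|X-y_Q|\le(2K_0+1)r_Q$. For a given $X$, this happens for a bounded number of cubes in each generation.

Fix an integer $m$ so large that $2^{-m}\le a_0c_0/8$. For $\lambda\in(0,1)$ to be chosen, define on $S\cap\{\delta<1\}$
\[
V=\lambda\log D+(1+|X|^2)^{1/2}+2D+\sum_{i\ge0}\ \sum_{Q\in\cD_{mi}}\theta_Q .
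\]
By \eqref{asym}, $\cL\big((1+|X|^2)^{1/2}+2D\big)\le n$ for $\beta$ large. Summing \eqref{thetaQ} over the generations, we obtain
\begin{equation}\label{Vbound}
D|\nabla V|\le C,\qquad D^2\cL V\le C-\lambda\beta/2 .
\end{equation}
Let $F=\chi^3e^{-V}$, extended by $0$ outside $S$. It is of class $C^2$ in $\{0<\delta<1\}$.

\smallskip\noindent{\bf Step 3: $F$ is integrable but unbounded.}
For $Q\in\cD_{mi}$, let $Q^*\in\cD_{m(i+1)}$ be the cube that contains $y_Q$. For $y\in\Gamma$, let $N_j(y)$ be the number of $i\in[0,j)$ such that $y\in Q^*$ for some $Q\in\cD_{mi}$. The function $N_j$ is constant on the cubes of $\cD_{mj}$. Since $\sigma(Q^*)\gtrsim\sigma(Q)$, induction on $j$ gives $c_1\in(0,1)$ such that
\[
\int_{Q_0}e^{-N_j}\,d\sigma\le(1-c_1)^j\sigma(Q_0)\qquad\text{for }Q_0\in\cD_0 .
\]

Let $X\in S$ satisfy $2^{-m(j+1)}\le\delta(X)<2^{-mj}$, and let $y$ be a point of $\Gamma$ nearest to $X$. Suppose that $y\in Q^*$, with $Q\in\cD_{mi}$ and $i<j$. Then $D(X)<K_0r_Q$ and $h_Q(X)\le|y-y_Q|\le c_0r_Q/8$, so $\theta_Q(X)=1$. Hence
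\[
F(X)\lesssim2^{\lambda mj}e^{-|y|}e^{-N_j(y)} .
\]
The integral of $\delta^{d-n}$ over those $X$ for which $y$ lies in a given cube $Q'\in\cD_{mj}$ is at most $C\sigma(Q')$. We now fix $\lambda$ so that $2^{\lambda m}(1-c_1)<1$. Summing over $Q'$ and $j$ gives
\begin{equation}\label{Fint}
\int_{\{\delta<1\}}F\,\delta^{d-n}<\infty .
\end{equation}

Next, pick $X_*\in P\setminus\Gamma$ and a nearest point $y_*\in\Gamma$. Let $X_\tau$ be the point of the segment $[y_*,X_*]$ at distance $\tau$ from $y_*$. Then $\delta(X_\tau)=\tau$ and $\chi(X_\tau)=1$.

Let $Q$ satisfy $K_0r_Q\le\delta(X_*)$. The quantity $|X_\tau-y_Q|-\tau$ is nonincreasing in $\tau$, and by \eqref{gap} it is at least $c_0r_Q/3$ at $X_*$. By \eqref{hlower}, $\theta_Q$ vanishes on the whole segment. So only finitely many generations contribute to $V$ on the segment, and $F(X_\tau)\gtrsim\tau^{-\lambda}\to\infty$ as $\tau\to0$.

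\smallskip\noindent{\bf Step 4: $F$ is a subsolution.}
Where $\chi>0$ we have
\[
e^V\cL F=96\chi|\nabla t|^2-12\chi^2\cL t+24\chi^2\nabla t\cdot\nabla V+\chi^3\big(|\nabla V|^2-\cL V\big).
\]
By \eqref{tbound} and \eqref{Vbound},
\[
D^2e^V\cL F\ge96\chi D^2|\nabla t|^2-C\chi^2+(\lambda\beta/2-C)\chi^3 .
\]
If $\chi\ge1/2$, then $C\chi^2\le2C\chi^3$. If $0<\chi<1/2$, the first term is at least $8\chi$ by \eqref{tbound}, and $8\chi-C\chi^2\ge-C^2\chi^3$. So for $\beta\ge\beta_0$ we have $\cL F\ge F/D^2$.

\smallskip\noindent{\bf Step 5: Conclusion.}
Fix $\beta\ge\beta_0$. Note that $F\le D^{-\lambda}<3$ where $1/2\le\delta<1$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $[0,3]$ and $0<\Psi'\le1$ on $(3,\infty)$. Put $f=\Psi(F)$ in $\{\delta<1\}$, and $f=0$ elsewhere. Then $f\in C^2(\Omega)$, $0\le f\le F$ on its support, and $\cL f\ge0$. As $F$ is unbounded, $\cL f$ does not vanish identically.

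Suppose that $\cL G=0$ and $0<G\lesssim\delta^s$. Let $\psi_j$ be the product of $\zeta_{1/j}$ and a standard cut-off function for $B(0,j)$. Then $\delta|\nabla\psi_j|+\delta^2|\cL\psi_j|\lesssim1$ on $\{\delta<1\}$. Integrating by parts,
\[
\int\psi_jGw\,\cL f=\int fw\,\big(G\,\cL\psi_j+2\nabla G\cdot\nabla\psi_j\big)\lesssim\int_{\{\psi_j\ne1\}}f\,\delta^{d-n}.
\]
The right-hand side tends to $0$ by \eqref{Fint}. By Fatou's lemma $\int Gw\,\cL f=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trigid}]
By Proposition~\ref{Pcont} and Lemma~\ref{Lcompact}(a), $\Lambda\subset Z(\nu)$ for every $\nu\in\cT(\sigma)$. Choose $\nu\in\cT(\sigma)$ so that the linear span $P$ of its support has the least possible dimension. By Lemma~\ref{Lthick}, the support of $\nu$ is thick in $P$. By Proposition~\ref{Plarge}, it is equal to $P$.

Ahlfors regularity now forces $d=\dim P$, and $\nu$ has a density on $P$ that is bounded above and below. Blowing up at a Lebesgue point of this density gives a flat measure in $\cT(\sigma)$.

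Finally, no measure in $\cM$ is supported in a subspace of dimension less than $d$. So if $\Gamma$ lies in a $d$-plane, we may take $\nu=\sigma$ above.
\end{proof}

\section{Proofs of Theorems \ref{TA}, \ref{TB} and \ref{TC}}\label{S4}

Let $p\in\cU$ and $M\ge1$. We call $(x,r)\in\Gamma\times(0,\infty)$ {\bf $M$-good for $p$} if there are $X\in\Omega\setminus B(x,Mr)$ and $c>0$ such that
\[
\Big|\int\vp\,d\big(c\,(\omega_p^X)_{x,r}-\sigma_{x,r}\big)\Big|\le\frac1M
\]
for all $1$-Lipschitz functions $\vp$ supported in $B(0,M)$.

\begin{lemma}\label{Lgood}
If $\omega_p\in A_\infty(\sigma)$, then for each $M$ the pairs that are not $M$-good for $p$ form a Carleson set.
\end{lemma}

\begin{proof}
Fix $x_0\in\Gamma$ and $r_0>0$. Let $B=B(x_0,C_1Mr_0)$ with $C_1$ large, let $X$ be its corkscrew point, and put $\omega=\omega_p^X$. There are $3^n$ shifted dyadic grids of $\R^n$ such that every ball lies in a cube of comparable size from one of them. For $x\in\Gamma\cap B(x_0,r_0)$ and $r\le r_0$, choose such a cube $Q(x,r)\supset B(x,Mr)$. If $C_1$ is large, then $X\notin B(x,Mr)$, and all these cubes descend from a bounded number of cubes $Q_0\subset B$.

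Fix an integer $l$. For a cube $Q$ with $\sigma(Q)>0$, put
\[
e(Q)=\sum_{Q'}\sigma(Q')\log(k_Q/k_{Q'})\ge0,
\]
where $Q'$ runs over the descendants of $Q$ that lie $l$ generations below it and have $\sigma(Q')>0$. The sums telescope, and Jensen's inequality gives
\[
\sum_{Q\subset Q_0}e(Q)\le l\int_{Q_0}\log(k_{Q_0}/k)\,d\sigma .
\]
Let $\kappa(u)=u-1-\log u\ge0$. The last integral is the minimum over $c>0$ of $\int_{Q_0}\kappa(k/c)\,d\sigma$. So it is at most $\int_B\kappa(k/k_B)\,d\sigma$, which is at most $C\sigma(B)$ by \eqref{entropy}.

By Pinsker's inequality,
\[
\sum_{Q'}\big|\sigma(Q')-\omega(Q')/k_Q\big|\le\big(2e(Q)\sigma(Q)\big)^{1/2}.
\]
Take $Q=Q(x,r)$ and $c=1/k_Q$, and replace $\vp$ by a constant on each rescaled cube $Q'$. We see that $(x,r)$ is $M$-good if $l$ is large and $e(Q)\le\tau\ell(Q)^d$, where $l$ and $\tau>0$ depend only on $M$, $n$, $d$ and $C_\sigma$. Each cube $Q$ is chosen for a set of pairs of $d\sigma\,dr/r$-measure $\lesssim\ell(Q)^d$. So the pairs that are not $M$-good have measure $\lesssim\tau^{-1}\sum e(Q)\lesssim r_0^d$, with a constant that depends on $M$.
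\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Let $\cP$ be the given large set, and let $\{p_i\}$ be a countable dense subset of $\cP$. Let $\cB_j$ be the set of pairs that fail to be $j$-good for some $p_i$ with $i\le j$. It is a Carleson set by Lemma~\ref{Lgood}. By parts (b) and (a) of Lemma~\ref{Lcompact},
\begin{equation}\label{limit}
\text{if }(x_j,r_j)\notin\cB_j\text{ and }\sigma_{x_j,r_j}\to\nu,\text{ then }\cP\subset Z(\nu).
\end{equation}
Such sequences exist, so Theorem~\ref{Trigid} gives (i).

Suppose that (ii) fails for some $\ve$. Given $j$ and $c>0$, there is a ball $B(x,r)$ such that $b_2(y,t)>\ve$ for all $y\in\Gamma\cap B(x,r)$ and $t\in[cr,r]$. If $c$ is small enough in terms of $j$, the Carleson condition provides $(x_j,r_j)\notin\cB_j$ with $x_j\in B(x,r/2)$ and $jcr\le r_j\le r/(2j)$. The support of $\sigma_{x_j,r_j}$ then satisfies $b_2(y,t)>\ve$ for $|y|<j$ and $1/j\le t\le j$. So if $\nu$ is a limit of these measures, $\cT(\nu)$ contains no flat measure. This contradicts \eqref{limit} and Theorem~\ref{Trigid}.

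For (iii), suppose that $\Gamma$ satisfies the weak geometric lemma and is not uniformly rectifiable. By Theorem~\ref{BWGL}, $\{b_2>\ve_0\}$ is not a Carleson set. So for each $j$ there is $(x_j,r_j)\notin\cB_j$ such that
\[
b_2(x_j,r_j)>\ve_0\qquad\text{and}\qquad b_1(x_j,jr_j)\le j^{-2}.
\]
Let $\nu$ be a limit of $\sigma_{x_j,r_j}$. Then
\begin{equation}\label{hole}
\begin{gathered}
\nu\text{ is supported in a $d$-plane }P,\text{ and some point of }P\cap\overline B(0,1)\\
\text{lies at distance at least }\ve_0\text{ from its support.}
\end{gathered}
\end{equation}
This again contradicts \eqref{limit} and Theorem~\ref{Trigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\mathcal Z$ be the set of $(x,p)\in\Gamma\times\cU$ such that $p\in Z(\nu)$ for all $\nu\in\Tan(x)$. Equivalently, the distance from $(\sigma_{x,r},p)$ to the closed set of Lemma~\ref{Lcompact}(a) tends to $0$ with $r$. So $\mathcal Z$ is a Borel set, and similarly $E$ is a Borel set. By \eqref{Preiss} and Theorem~\ref{Trigid},
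\begin{equation}\label{section}
\text{for $\sigma$-almost every }x\in E,\text{ the set }\{p:(x,p)\in\mathcal Z\}\text{ is not large.}
\end{equation}

Put $E_p=\{x\in E:(x,p)\in\mathcal Z\}$. Fix a pole $X$, and let $k$ be the density of the absolutely continuous part of $\omega_p^X$. At $\sigma$-almost every $x$ we have $|\omega_p^X-k(x)\sigma|(B(x,r))=o(r^d)$. If also $k(x)>0$, then $(x,p)\in\mathcal Z$ by Lemma~\ref{Lcompact}(b). So $\omega_p^X$ is singular on $E$ whenever $\sigma(E_p)=0$. By \eqref{section} and Fubini's theorem, this is the case for almost every $p\in\cU$.

Suppose that $\sigma(E_p)>0$ for uncountably many $p\in\Lambda\cap\cU$. Then there are a ball $B$, a number $\ve>0$ and infinitely many points $p_i$ in a compact subset of $\Lambda\cap\cU$ such that $\sigma(E_{p_i}\cap B)>\ve$. The points that lie in infinitely many $E_{p_i}$ form a set of measure at least $\ve$. This contradicts \eqref{section}.
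\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Suppose that no $N$ works. For each $j$, take a counterexample with $j$ exponents, and run the proof of Theorem~\ref{TA} with this finite set in place of $\cP$. We obtain $\nu_j\in\cM$ such that $Z(\nu_j)\cap\cK$ has at least $j$ points. If $d$ is an integer, $\nu_j$ also satisfies \eqref{hole}. We may assume that $\nu_j\to\nu$, and \eqref{hole} passes to the limit. By Theorem~\ref{Trigid}, it is enough to show that $Z(\nu)$ contains a segment of $\Lambda\cap\cU$.

By Lemma~\ref{Lapriori}, Proposition~\ref{Panalytic} holds with a single radius $\rho$ at all points of $Z(\nu_j)\cap\cK$, for all $j$. After passing to a subsequence, there are $p_j\in Z(\nu_j)\cap\cK$ such that $p_j\to p_*$ and the number of points of $Z(\nu_j)\cap\cK$ within $\rho/4$ of $p_j$ tends to infinity.

Carry out the construction of Proposition~\ref{Panalytic} for $\nu_j$ at $p_j$, with $X_0$ and $\vp_0$ independent of $j$. For fixed $\vp$, restrict the functions $\Phi_{j,\vp}$ to the complex line that contains $\Lambda$. They are uniformly bounded on discs of radius $\rho$, and the number of their zeros in the concentric discs of radius $\rho/4$ tends to infinity. Dividing by Blaschke factors, we see that they tend to $0$ uniformly on the concentric discs of radius $\rho/2$.

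Fix $p\in\Lambda\cap\cU$ with $|p-p_*|<\rho/4$. By \eqref{bump} at $X_0$, the ratios $\mu_{j,p}(\vp_0)/\nu_j(\vp_0)$ lie in $[1/2,3/2]$. So along a subsequence $\mu_{j,p}(\vp)\to c\,\nu(\vp)$ for all $\vp$, with $c>0$. For $X$ outside the support of $\nu$, one function is a bump for $X$ relative to all $\nu_j$ with $j$ large. By \eqref{bump} and \eqref{Gp}, a subsequence of $G_{j,p}$ therefore converges in $C^1_{loc}$ to a solution $G\approx\delta^s$. The bound \eqref{Jbound} is uniform in $j$, so by \eqref{layer} the fluxes converge too. Thus $G/c$ satisfies \eqref{flux} for $\nu$, and $p\in Z(\nu)$.
\end{proof}

\end{document}
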